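\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\real{\mathbb{R}}
\def\comp{\mathbb{C}}
\def\tor{\mathbb{T}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}{Assumption}

\title{On homoclinic orbits to quasi-periodic wave trains in polyatomic Fermi-Pasta-Ulam-Tsingou lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Fermi-Pasta-Ulam-Tsingou lattice whose masses and springs repeat with an arbitrary period $N\geq3$, without any symmetry. For every speed slightly above the speed of sound we construct nanopterons: exact travelling waves made of a KdV soliton and an exponentially small ripple, which here is quasi-periodic with at least $N-1$ frequencies. A Lyapunov-Schmidt reduction identifies these waves with the critical points of a function on a torus. We assume that the nonlinear coefficient of the KdV equation is nonzero, and that the masses and stiffnesses avoid a closed set of measure zero, which contains no rational point. The non-degeneracy conditions of KAM theory are shown to follow from these assumptions.
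\end{abstract}

\section{Introduction}

\subsection{Outline}
Long waves of small amplitude in a periodic chain of masses and nonlinear springs are described, over long but finite times, by the Korteweg-de Vries equation \cite{GMWZ}. This article concerns the question of whether the KdV soliton is the leading part of an exact travelling wave of the chain. In dynamical terms, we look for orbits homoclinic to the center manifold of an elliptic-hyperbolic equilibrium of the travelling wave equation.

For period $N=1$ the soliton persists as a solitary wave, as proved by Friesecke and Pego \cite{FP}. For $N=2$ it resonates with one linear wave, and one looks for a \emph{nanopteron}, the sum of a localised core and a very small ripple. Nanopterons were constructed by Faver and Wright \cite{FW} when only the masses alternate, and by Faver \cite{Fa} when only the springs alternate. Faver and Hupkes \cite{FH} obtained exponentially small ripples in these two cases using the theory of Lombardi \cite{Lo}; see also \cite{DS}. Periodic waves in dimers without symmetry were found in \cite{FHW}. The question of exact waves in polyatomic lattices is raised in \cite[section 5]{FH}, and is still mentioned as open in \cite{Fa26}. We know of no earlier construction of nanopterons for minimal period $N\geq3$.

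There are two obstacles. First, the nanopteron constructions above use a reflection symmetry, which a general lattice lacks. Second, the soliton now resonates with at least $N-1$ linear waves. The center manifold is no longer filled with periodic orbits, and small divisors appear. For Hamiltonian systems with one elliptic degree of freedom, symmetry can be replaced by preservation of area, see \cite{JBL}, but this does not address the second obstacle. The latter also arises for travelling breathers in Klein-Gordon chains, where homoclinic orbits to tori were obtained for a truncated normal form \cite{Si}.

Our treatment of the first obstacle follows the idea of Giles, Lamb and Turaev \cite{GLT}. They locate orbits homoclinic to a center manifold of any dimension by a Lyapunov-Schmidt reduction in exponentially weighted spaces. To second order their reduced function is the energy gained by a small oscillation in passing along the loop, and this quadratic form cannot be definite because the passage is symplectic. We apply the same principle to each of the actions of a quasi-periodic ripple. The vector of gains turns out to be essentially a gradient on the torus of phases, so all its components vanish together at some point. This gradient property is familiar for whiskered tori of near-integrable systems \cite{El,DG}; for tori near a homoclinic loop see \cite{KLDG}. The decomposition into a core, a ripple and a decaying remainder is due to Beale \cite{Be}, and prescribing the amplitude while solving for a phase shift is due to Sun \cite{Su}.

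For the second obstacle we use KAM theory, and the difficulty is to verify its hypotheses for a lattice about which almost nothing is assumed. We do so by continuing the frequencies analytically in the wave speed, through complex values, to speed zero. There all resonant waves become long waves, and the twist matrix becomes that of the periodic KdV equation, which is diagonal. This property of KdV, and the device of testing an analytic non-degeneracy condition in a convenient limit, are known from \cite{KP}.

The rest of this section gives the assumptions, the results and a sketch of the reduction. Section \ref{S:modes} separates the resonant modes and derives the balance laws that replace symmetry. In section \ref{S:core} we construct the core. Section \ref{S:nondeg} contains the continuation argument, which is used in section \ref{S:trains} to prove theorem \ref{T:trains}. Theorem \ref{T:main} is proved in section \ref{S:reduced}, and theorem \ref{T:generic} in section \ref{S:generic}.

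\subsection{Problem setting}
Let $r_j$ be the extension of the spring joining the masses $m_j$ and $m_{j+1}$, and let $V_j$ be its potential. The equations of motion are
\begin{equation}\label{lattice}
\ddot r_j=\frac{V_{j+1}'(r_{j+1})-V_j'(r_j)}{m_{j+1}}-\frac{V_j'(r_j)-V_{j-1}'(r_{j-1})}{m_j},\qquad j\in\mathbb{Z}.
\end{equation}
Here $m_{j+N}=m_j>0$ and $V_{j+N}=V_j$ for some $N\geq3$. The potentials are real analytic near zero, with
\[ V_j'(r)=\kappa_jr+n_j(r),\qquad \kappa_j>0,\qquad n_j(r)=\beta_jr^2+\gamma_jr^3+O(r^4). \]
A \emph{travelling wave} of speed $c=N/\tau$ is a solution with $r_{j+N}(t)=r_j(t-\tau)$. We identify it with the vector function $r=(r_1,\dots,r_N)$. With sums over one period, put
\[ \tau_*=\Big(\sum m_j\sum\kappa_j^{-1}\Big)^{1/2},\qquad v_0=\frac{(\kappa_1^{-1},\dots,\kappa_N^{-1})}{(\sum\kappa_j^{-1})^{1/2}},\qquad q=\sum\beta_jv_{0,j}^3 . \]
The speed of sound is $c_*=N/\tau_*$. Our first assumption is that the KdV equation of the lattice is nonlinear, without which there is no soliton.

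\begin{ass}\label{A:q} $q\neq0$, that is, $\sum V_j'''(0)/V_j''(0)^3\neq0$. \end{ass}

The discriminant of the linearised lattice is
\[ \Delta(\omega)=\tfrac12\tr(M_N\cdots M_1),\qquad M_j=\begin{pmatrix}1&\kappa_j^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-m_j\omega^2&1\end{pmatrix}. \]
It is an even polynomial of degree $2N$, and $\Delta(\omega)=1-\frac12\tau_*^2\omega^2+O(\omega^4)$. The frequencies of the linear waves of speed $N/\tau$ are the zeros of
\[ F(\omega,\tau)=\Delta(\omega)-\cos\tau\omega . \]

\begin{ass}\label{A:simple} The positive zeros $\omega_1^*<\dots<\omega_l^*$ of $F(\cdot,\tau_*)$ are simple. \end{ass}

These zeros continue to analytic functions $\omega_k=\omega_k(\tau)$ near $\tau_*$. Define $b$ by $F(\omega,\tau_*)=-\frac12b\tau_*^2\omega^4+O(\omega^6)$. Lemma \ref{L:theta} shows that $b>0$ and $l\geq N-1$. We parametrise all speeds slightly above $c_*$ by a small $\eps>0$, through
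\[ \cosh\tau\eps=\Delta(i\eps),\qquad\mbox{so that}\qquad c=c_*\big(1+\tfrac12b\eps^2+O(\eps^4)\big). \]
The KdV soliton of this speed is $\eps^2\sigma(\eps t)v_0$, where
\[ \sigma(T)=\frac{3b}{2q}\sech^2\frac T2,\qquad \sigma-\sigma''=\frac qb\,\sigma^2 . \]
We write $\tor^l=\real^l/2\pi\mathbb{Z}^l$. The amplitude of the ripple is denoted by $\rho$. Constants $C$ and the bounds implied by $O(\cdot)$ are independent of $\eps$ and $\rho$, and $o(\cdot)$ refers to $\eps\to0$, uniformly in $\rho$ and in all phases.

\subsection{Statement of results}
The first theorem provides the ripples. In it, $e^{i\omega_kt}v_k$ is the $k$th linear travelling wave, normalised as in lemma \ref{L:kernel}; the norm of $v_k\in\comp^N$ stays bounded away from zero and infinity.

\begin{thm}\label{T:trains}
Under assumptions \ref{A:q} and \ref{A:simple}, there is $p\geq10$ such that the following holds for all sufficiently small $\eps>0$ and all $0<\rho\leq\eps^p$. There are a Diophantine vector $\nu\in\real^l$ and a $C^1$ map $R:\tor^l\to\real^N$, with
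\[ |\nu_k-\omega_k|\leq\rho,\qquad \Big\|R-2\rho\re\sum_{k=1}^le^{i\ph_k}v_k\Big\|_{C^1}=o(\rho), \]
such that $R(\ph+\nu t)$ is a travelling wave of speed $c$ for every $\ph\in\tor^l$.
\end{thm}

Our main result is that each of these ripples carries the soliton, down to an exponentially small amplitude.

\begin{thm}\label{T:main}
Under assumptions \ref{A:q} and \ref{A:simple}, fix $0<a<\pi\omega_1^*$. Let $\eps>0$ be sufficiently small, let $e^{-a/\eps}\leq\rho\leq\eps^p$, and let $R$, $\nu$ be as constructed in theorem \ref{T:trains}. Then there is a $C^1$ function $\mathfrak g:\tor^l\to\real$ with the following properties.
\begin{enumerate}[(i)]
\item To each critical point $\ph_-$ of $\mathfrak g$ there correspond a travelling wave $r$ of (\ref{lattice}) of speed $c$ and a phase $\ph_+=\ph_-+O(\eps)$ such that
\[ \big|r(t)-\eps^2\sigma(\eps t)v_0-R(\ph_\pm+\nu t)\big|\leq C\eps^3e^{-\eps|t|/2}\qquad\mbox{for }\pm t\geq0 . \]
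\item Waves corresponding to different critical points are not time translates of each other. In particular there are at least $l+1\geq N$ distinct such waves.
\end{enumerate}
\end{thm}

Although the proof involves small divisors, no speeds near $c_*$ are excluded. Rational relations among the $\omega_k^*$ are allowed, the energy on the center manifold need not be definite, and $q\neq0$ is the only condition on the nonlinear terms. The last theorem shows that assumption \ref{A:simple} is mild.

\begin{thm}\label{T:generic}
Assumption \ref{A:simple} holds whenever all $m_j$ and $\kappa_j$ are algebraic numbers. The set of $(m,\kappa)\in(0,\infty)^{2N}$ for which it fails is closed and has measure zero.
\end{thm}

We do not treat the lattices in this exceptional set. Nor do we decide whether the ripple can be removed altogether.

\subsection{The Lyapunov-Schmidt reduction}
We write the travelling wave equation as a system for $r$ and the complex amplitudes $z_1,\dots,z_l$ of the resonant modes. To correct an approximate solution by an exponentially decaying function one must meet $2l+1$ real solvability conditions: two for each mode, and one due to translations of the soliton.

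We attach to the core a ripple with phase $\ph$ at $-\infty$ and phase $\ph+\vartheta$ at $+\infty$. The choice of $\vartheta$ disposes of $l$ conditions. The others are enforced by adding artificial forces with coefficients $\mu_0\in\real$ and $\mu\in\real^l$. To leading order, $2\rho^2\mu_k$ is the action gained by the $k$th mode in crossing the core. This leaves the $l+1$ equations $\mu_0=0$, $\mu=0$ for the $l$ unknowns $\ph$. The Hamiltonian structure gives a function $\mathfrak g$ for which
\begin{equation}\label{plan}
|\mu_0|\leq C\eps^{-1}|\mu|,\qquad \nabla\mathfrak g=2\rho^2\big(\mu+o(1)|\mu|\big).
\end{equation}
All the artificial forces therefore vanish at the critical points of $\mathfrak g$.

\section{Resonant modes and the symplectic structure}\label{S:modes}

Let $K$, $\beta$, $\gamma$ be the diagonal matrices with entries $\kappa_j$, $\beta_j$, $\gamma_j$, and let $n(r)=(n_1(r_1),\dots,n_N(r_N))$. For $\xi\in\comp$ define the $N\times N$ matrix $A(\xi)$ by
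\[ (A(\xi)y)_j=\frac{y_j-y_{j-1}}{m_j}-\frac{y_{j+1}-y_j}{m_{j+1}},\qquad y_{j+N}=e^{-i\xi}y_j . \]
Travelling waves are the solutions of
\begin{equation}\label{tw}
\ddot r+A(-i\tau\p_t)\big(Kr+n(r)\big)=0 .
\end{equation}
The matrix $B(\xi)=K^{1/2}A(\xi)K^{1/2}$ satisfies $B(-\xi)=B(\xi)^T$, and is Hermitian and nonnegative for real $\xi$. The kernel of $B(0)$ is spanned by the unit vector $K^{1/2}v_0$. Floquet theory for Jacobi matrices \cite[chapter 7]{Te} gives
\begin{equation}\label{floquet}
\det(\omega^2-B(\xi))=\mathrm{const}\cdot(\Delta(\omega)-\cos\xi),
\end{equation}
with a nonzero constant. Near zero we can write $\Delta(\omega)=\cos\theta(\omega)$, where
\[ \theta(\omega)=\tau_*\big(\omega+\tfrac12b\omega^3+\dots\big) \]
is odd and analytic. We denote its local inverse by $\Omega$. Note that $\tau=\theta(i\eps)/(i\eps)$.

\begin{lemma}\label{L:theta}
All Taylor coefficients of $\theta$ of odd order are positive; in particular $b>0$. Under assumption \ref{A:simple}, $l\geq N-1$.
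\end{lemma}
\begin{proof}
By (\ref{floquet}), $\Delta(\omega)\in[-1,1]$ only for real $\omega$. So $\theta$ continues analytically to the upper half-plane and takes no real values there, whence $\im\theta>0$. The positive measure $\varrho$ in its Nevanlinna representation vanishes near zero. It is nonzero, since $\Delta$ is a polynomial and thus $\theta$ is not linear. For $j\geq2$ the $j$th Taylor coefficient is $\int t^{-j-1}d\varrho(t)$, which is positive for odd $j$.

The same property of $\Delta$ shows that $\{\omega\geq0:|\Delta|\leq1\}$ consists of $N$ closed intervals with disjoint interiors, each mapped monotonically onto $[-1,1]$. Each of the $N-1$ intervals not containing $0$ contains a zero of $F(\cdot,\tau_*)$. At a zero common to two intervals we would have $\Delta'(\omega)=\sin\tau_*\omega=0$, so that zero would be multiple.
\end{proof}

With the convention $\hat y(\omega)=\int e^{-i\omega t}y(t)dt$, equation (\ref{tw}) formally reads $\hat r=G\hat n$, where
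\[ G(\omega)=\mathcal G(\omega,\tau\omega),\qquad \mathcal G(\omega,\xi)=K^{-1/2}B(\xi)\big(\omega^2-B(\xi)\big)^{-1}K^{-1/2}. \]
We have $G(-\omega)=G(\omega)^T$, and $G$ is Hermitian for real $\omega$ and $\tau$. By (\ref{floquet}), the small eigenvalue of $B(\xi)$ is $\Omega(\xi)^2$. Splitting off its spectral projection, we get near the origin of $\comp^2$
\begin{equation}\label{local}
\mathcal G(\omega,\xi)=\frac{\Omega(\xi)^2}{\omega^2-\Omega(\xi)^2}\,Q(\xi)+\mathcal G_1(\omega,\xi),\qquad Q(0)=v_0v_0^T,
\end{equation}
with $Q$ and $\mathcal G_1$ holomorphic. In particular $G$ has a removable singularity at zero, with
\begin{equation}\label{G0}
G(0)=\frac{\tau^2}{\tau_*^2-\tau^2}\,v_0v_0^T+\mathcal G_1(0,0).
\end{equation}

\begin{lemma}\label{L:kernel}
The residue of $G$ at $\omega_k$ has the form $P_k=s_kv_kv_k^*$, where $s_k=\pm1$ and $C^{-1}\leq|v_k|\leq C$. Moreover,
\begin{equation}\label{split}
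G(\omega)=\sum_{k=1}^l\Big(\frac{P_k}{\omega-\omega_k}-\frac{P_k^T}{\omega+\omega_k}\Big)+\hat\Gamma(\omega),
\end{equation}
where $\Gamma$ is a real matrix function of bounded variation, $\Gamma(-t)=\Gamma(t)^T$, and
\begin{equation}\label{kernel}
\Gamma(t)=e^{-\eps|t|}\Big(\frac{v_0v_0^T}{2b\eps}+O(1)\Big).
\end{equation}
\end{lemma}
\begin{proof}
The determinant of $\omega^2-B(\tau\omega)$ has a simple zero at $\omega_k$, so the inverse matrix has a simple pole with residue of rank one. Since $B(\omega^2-B)^{-1}=\omega^2(\omega^2-B)^{-1}-I$, the same holds for $G$. The residue $P_k$ is Hermitian and is continuous up to $\tau=\tau_*$, which gives the first claim. The residue at $-\omega_k$ is $-P_k^T$. Define $\hat\Gamma$ by (\ref{split}). The reality and symmetry of $\Gamma$ follow from the symmetries of $G$.

In any horizontal strip, $G=O(\omega^{-2})$ at infinity. Choose $\alpha>0$ such that $F(\cdot,\tau_*)$ has only real zeros in $|\im\omega|\leq2\alpha$. For small $\eps$ the fourfold zero at the origin splits into $0,0,\pm i\eps$, so the only poles of $\hat\Gamma$ in $|\im\omega|\leq\alpha$ are $\pm i\eps$. By (\ref{local}), the residue at $\omega=i\eps$ is
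\[ P_0=\frac{\omega\,\theta'(\omega)}{2(\theta'(\omega)-\tau)}\,Q(\tau\omega)=\frac{v_0v_0^T}{2ib\eps}+O(1). \]
For $t>0$ we move the contour in the inverse transform to $\im\omega=\alpha$, where the rational terms of (\ref{split}) integrate to zero:
\[ \Gamma(t)=iP_0e^{-\eps t}+\frac1{2\pi}\int_{\im\omega=\alpha}G(\omega)e^{i\omega t}d\omega . \]
The integral is $O(e^{-\alpha t})$, which proves (\ref{kernel}). Its derivative is $e^{-\alpha t}$ times an $L^2$ function, hence integrable on $t>0$.
\end{proof}

For $z\in\comp^l$ put $Ez=\sum(z_kv_k+\bar z_k\bar v_k)$, and let $D_k=s_k(-i\p_t-\omega_k)$. The \emph{residuals} of a pair of functions $(r,z)$ are
\begin{equation}\label{res}
f=r-Ez-\Gamma*n(r),\qquad h_k=D_kz_k-v_k^*n(r).
\end{equation}
We call the pair a \emph{solution} if $f=0$ and $h=0$.

If $(r,z)$ is a bounded continuous solution, then $r$ is a travelling wave. Indeed, $S(\omega)=\omega^2-A(\tau\omega)K$ satisfies $S(\omega)G(\omega)=A(\tau\omega)$, so $S(\omega_k)v_k=0$ and $S(\omega)v_k/(\omega-\omega_k)$ is smooth. In the sense of distributions $(\omega-\omega_k)\hat z_k=s_kv_k^*\hat n$. Multiplying the transform of $f=0$ by $S$ and using (\ref{split}) now gives $S\hat r=A\hat n$. This is (\ref{tw}), and it implies $r\in C^2$.

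\subsection{Balance laws}
The symmetry of $\Gamma$ gives (\ref{res}) a Hamiltonian structure, in the same way as for the nonlocal equations studied in \cite{BS}. Consider a family of pairs $(r,z)$, write $n=n(r)$, and let $d$ be the differential with respect to the parameters. Suppose that $n$, $z$, $\dot z$ and their differentials are continuous and grow no faster than $e^{\eps|t|/4}$. Define
\[ L=\sum_j\int_0^{r_j}y\,n_j'(y)dy-n\cdot Ez-\tfrac12\,n\cdot\Gamma*n+\sum_k\re(\bar z_kD_kz_k), \]
and the following one-form on the parameter space:
\begin{align*}
\lambda_t&=\sum_ks_k\im(\bar z_kdz_k)(t)+\frac12\iint_{t''<t<t'}\Lambda(t',t'')\,dt'dt'',\\
\Lambda(t',t'')&=n(t')\cdot\Gamma(t'-t'')dn(t'')-dn(t')\cdot\Gamma(t'-t'')n(t'').
\end{align*}

\begin{lemma} We have
\begin{equation}\label{identity}
f\cdot dn+2\re(h\cdot d\bar z)=dL-\p_t\lambda_t .
\end{equation}
\end{lemma}
\begin{proof}
Direct differentiation gives
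\[ dL=f\cdot dn+2\re(h\cdot d\bar z)+\p_t\sum s_k\im(\bar z_kdz_k)+\tfrac12(dn\cdot\Gamma*n-n\cdot\Gamma*dn). \]
Since $\Lambda$ is antisymmetric, the derivative of the double integral is $-\int_\real\Lambda(t,t'')dt''=dn\cdot\Gamma*n-n\cdot\Gamma*dn$.
\end{proof}

\begin{defn}
A wave train is a $C^1$ map $(R,Z):\tor^l\to\real^N\times\comp^l$, possibly zero, together with a rationally independent $\nu\in\real^l$, such that $(R,Z)(\ph+\nu t)$ is a solution for all $\ph$. A forced homoclinic to it is a bounded continuous pair $(r,z)$ whose residuals are Schwartz functions and which satisfies, for some phases $\ph_\pm$,
\begin{equation}\label{conv}
(r,z)(t)-(R,Z)(\ph_\pm+\nu t)\to0\qquad\mbox{as }t\to\pm\infty .
\end{equation}
\end{defn}

\begin{prop}\label{P:balance}
\begin{enumerate}[(i)]
\item Every forced homoclinic satisfies
\[ \int_\real\big(f\cdot\dot n+2\re(h\cdot\dot{\bar z})\big)dt=0 . \]
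\item Consider a family of forced homoclinics to one wave train, indexed by $\ph\in\tor^l$, with $\ph_-=\ph$ and $\ph_+=\ph+\vartheta(\ph)$, where $\vartheta\in C^1(\tor^l,\real^l)$. Suppose that $r,z,f,h$ are $C^1$ in $\ph$ in the supremum norm, that $f,h$ have a common integrable majorant, and that (\ref{conv}) holds in $C^1(\tor^l)$. Then there is a $C^1$ function $\mathfrak g$ on $\tor^l$ with
\[ d\mathfrak g=\int_\real\big(f\cdot dn+2\re(h\cdot d\bar z)\big)dt . \]
\end{enumerate}
\end{prop}
\begin{proof}
(i) As $\dot\Gamma$ is a finite measure, (\ref{res}) shows that $\dot z$, $\dot r$, $\ddot z$ are bounded and continuous, and that (\ref{conv}) also holds for the first derivatives in $t$. Apply (\ref{identity}) to the family of time translates of $(r,z)$. The integrand equals $-\dot{\mathcal H}$, where $\mathcal H(t)=\lambda_t(\p_t)-L(t)$. On the wave train, $\mathcal H$ is a continuous function of $\ph+\nu t$ which is independent of $t$. Hence it is constant on the torus. Along the forced homoclinic, $\mathcal H$ tends to this constant at both ends, by dominated convergence.

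(ii) We show that the continuous one-form on the right has zero integral over every loop in $\tor^l$. By (\ref{identity}), this integral is the limit of $\oint(\lambda_{-T}-\lambda_T)$ as $T\to\infty$. Let $\mathsf a(\ph)\cdot d\ph$ be the form $\lambda_0$ of the family $(R,Z)(\ph+\nu t)$. Then
\[ \lambda_{\pm T}-\mathsf a(\ph_\pm\pm\nu T)\cdot d\ph_\pm\to0 \]
uniformly. The time averages of $\mathsf a$ along the linear flow converge uniformly to its mean $\langle\mathsf a\rangle$. Averaging over $T$, we find that the limit is $-\oint\langle\mathsf a\rangle\cdot d\vartheta=0$.
\end{proof}

\section{Weighted function spaces and the core}\label{S:core}

For $0\leq\delta<\pi$, let $X_\delta$ be the space of functions which are continuous on the strip $|\im t|\leq\delta/\eps$, holomorphic in its interior, and have finite norm
\[ \|x\|_\delta=\sup e^{\eps|\re t|/2}|x(t)| . \]
For $\delta=0$ these are functions on $\real$. The $r$-components are always real for real $t$, and $\bar z(t)$ stands for $\overline{z(\bar t)}$. Convolutions are taken along horizontal lines, so $\Gamma*$ has norm $O(\eps^{-2})$ by (\ref{kernel}). The use of such strips to obtain exponentially small bounds is as in \cite{Lo}.

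\begin{lemma}\label{L:osc}
If $y\in X_\delta$, then $|\hat y(\omega_k)|\leq4\eps^{-1}e^{-\delta\omega_k/\eps}\|y\|_\delta$. The equation $D_k\zeta=y$ has a solution in $X_\delta$ if and only if $\hat y(\omega_k)=0$. This solution is unique, and $\|\zeta\|_\delta\leq2\eps^{-1}\|y\|_\delta$.
\end{lemma}
\begin{proof}
For the first bound, integrate along $\im t=-\delta/\eps$. A solution decaying on the left must be $is_k\int_{-\infty}^0e^{-i\omega_kt'}y(t+t')dt'$, and one decaying on the right must be $-is_k\int_0^\infty e^{-i\omega_kt'}y(t+t')dt'$. These agree exactly when $\hat y(\omega_k)=0$. Estimate the first for $\re t\leq0$ and the second for $\re t\geq0$.
\end{proof}

Write $r^*(t)=\eps^2\sigma(\eps t)v_0$ and $\psi_0(t)=\eps\sigma'(\eps t)v_0$. Both lie in $X_\delta$, since the poles of $\sigma$ nearest to $\real$ are $\pm i\pi$.

\begin{lemma}\label{L:lin}
Let $\|r-r^*\|_\delta=O(\eps^3)$. For small $\eps$ the operator
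\[ \mathcal L_r(x,\mu_0)=\Big(x-\Gamma*(Dn(r)x)-\mu_0\psi_0,\ \int_\real\psi_0\cdot x\,dt\Big) \]
is an isomorphism of $X_\delta\times\real$, and $\|x\|_\delta+\eps|\mu_0|\leq C\|\mathcal L_r(x,\mu_0)\|$.
\end{lemma}
\begin{proof}
In the variable $T=\eps t$ the space does not depend on $\eps$. By (\ref{kernel}), the operator $x\mapsto\Gamma*(Dn(r)x)$ is within $O(\eps)$ in norm of
\[ \mathcal Kx=\frac2b\,v_0\,(1-\p_T^2)^{-1}\big(\sigma\,\ell(x)\big),\qquad \ell(x)=\sum\beta_jv_{0,j}^2x_j . \]
The image of the unit ball under $\mathcal K$ is equicontinuous and bounded by $Ce^{-|\re T|}$. So $\mathcal K$ is compact, and $I-\mathcal K$ is Fredholm of index zero. An element of its kernel has the form $yv_0$, where $y$ is a decaying solution of $y-y''=2(q/b)\sigma y$. The kernel is therefore spanned by $\sigma'v_0$. The functional $x\mapsto\int\sigma\sigma'\ell(x)dT$ vanishes on the range, while on $\sigma'v_0$ it equals $q\int\sigma\sigma'^2>0$. Hence
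\[ (x,\mu')\mapsto\Big(x-\mathcal Kx-\mu'\sigma'v_0,\ \int\sigma'v_0\cdot x\,dT\Big) \]
is an isomorphism. With $\mu'=\eps\mu_0$, the operator $\mathcal L_r$ is an $O(\eps)$ perturbation of it.
\end{proof}

We also note that if $\sup_\real|r-r^*|=O(\eps^3)$ and $\dot r$ is bounded, then
\begin{equation}\label{pair}
\int\psi_0\cdot\dot n\,dt=-\int\dot\psi_0\cdot n\,dt=2q\eps^5\int\sigma\sigma'^2dT+O(\eps^6)\geq C^{-1}\eps^5 .
\end{equation}

\begin{prop}\label{P:core}
Fix $0<\delta<\pi$. For small $\eps$ there is a pair $(r^0,z^0)$, with residuals $f^0,h^0$, such that
\[ \|r^0-r^*\|_\delta+\|z^0\|_\delta\leq C\eps^3,\qquad\|\dot z^0\|_0\leq C\eps^4,\qquad\|f^0\|_0+\|h^0\|_0\leq Ce^{-\delta\omega_1^*/\eps}. \]
\end{prop}
\begin{proof}
Let $g_k(t)=\eps\pi^{-1/2}e^{-\eps^2t^2+i\omega_kt}$. Then $\hat g_k(\omega_k)=1$ and $\|g_k\|_\delta\leq C\eps e^{\delta\omega_k/\eps}$. By lemma \ref{L:osc}, the formula
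\[ (\mathcal Zy)_k=D_k^{-1}\big(v_k^*y-v_k^*\hat y(\omega_k)\,g_k\big) \]
defines an operator of norm $O(\eps^{-1})$ on $X_\delta$. We solve
\[ r=\Gamma*n(r)+E\mathcal Zn(r)+\mu_0\psi_0,\qquad r=r^*+x,\qquad\int\psi_0\cdot x\,dt=0 . \]
This has the form $\mathcal L_{r^*}(x,\mu_0)=(\mathcal N(x),0)$. By (\ref{kernel}) and the equation for $\sigma$, we have $\|\mathcal N(0)\|_\delta=O(\eps^3)$. Also $D\mathcal N=O(\eps)$ on any ball of radius $O(\eps^3)$. The contraction principle gives a solution $r^0$ with $\|x\|_\delta=O(\eps^3)$. Put $z^0=\mathcal Zn(r^0)$. Then $\|z^0\|_\delta=O(\eps^3)$, and Cauchy's estimate gives the bound on $\dot z^0$.

The residuals are $f^0=\mu_0\psi_0$ and $h_k^0=\mu_kg_k$, where $|\mu_k|\leq C\eps^3e^{-\delta\omega_k/\eps}$ by lemma \ref{L:osc}. Thus $(r^0,z^0)$ is a forced homoclinic to zero. Proposition \ref{P:balance}(i) and (\ref{pair}) give $\eps^5|\mu_0|\leq C\eps^4\max_{k\geq1}|\mu_k|$. Since $\omega_k=\omega_k^*+O(\eps^2)$ and $\|\psi_0\|_0+\|g_k\|_0=O(\eps)$, the last bound follows.
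\end{proof}

\section{The frequencies are non-degenerate}\label{S:nondeg}

Let $\circ$ denote the entrywise product of matrices, and let $\mathsf p_k$ be the vector of diagonal entries of $P_k$. Define the $l\times l$ matrix $W$ by
\begin{align}
W_{kj}=(2-\delta_{kj})\Big\{&2\tr\big[\beta\,G(\omega_k+\omega_j)\,\beta\,(P_k\circ P_j)\big]\nonumber\\
&+2\tr\big[\beta\,G(\omega_k-\omega_j)\,\beta\,(P_k\circ P_j^T)\big]+\mathsf p_k^T\big(2\beta G(0)\beta+3\gamma\big)\mathsf p_j\Big\}.\label{W}
\end{align}
We will see in lemma \ref{L:twist} that this is the twist matrix of the center manifold. Formula (\ref{W}) involves no complex conjugation, so it makes sense for complex $\tau$. In this section we prove:

\begin{prop}\label{P:nondeg}
The functions $\omega_1(\tau),\dots,\omega_l(\tau)$ are linearly independent. The matrix $W(\tau)$ is meromorphic near $\tau_*$, and $\det W$ is not identically zero.
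\end{prop}

\begin{lemma}\label{L:ray}
The functions $\omega_k$ continue analytically, as simple nonzero roots of $F(\cdot,\tau)$, along some ray from $\tau_*$ to infinity in the complex plane. For large $\tau$ on the ray,
\begin{equation}\label{branch}
\tau\omega_k=x_k+\varsigma_k\theta(\omega_k),\qquad \omega_k\to0,
\end{equation}
where $x_k\in2\pi\mathbb{Z}\setminus\{0\}$ and $\varsigma_k=\pm1$. The pairs $(|x_k|,\varsigma_k)$ are distinct.
\end{lemma}
\begin{proof}
Consider the analytic set $\{F=F_\omega=0\}$ in $(\comp\setminus\{0\})^2$. Along any curve in it, $\omega\sin(\tau\omega)\,d\tau=0$. If $\sin\tau\omega$ vanished along a curve, then $\tau\omega$ and $\Delta(\omega)$ would both be constant on it, which is impossible. So $\tau$ is constant on each component, and only countably many $\tau$ admit a multiple root $\omega\neq0$. Choose an open ray from $\tau_*$, with direction in the open first quadrant, which avoids these values.

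A nonzero root of $F$ with $\sin\tau\omega=0$ has $\Delta(\omega)=\pm1$, so that $\omega$ and hence $\tau$ are real. On the ray, nonzero roots therefore satisfy
\begin{equation}\label{ode}
\frac{d\omega}{d\tau}=-\frac{\omega}{\tau+U},\qquad U=\frac{\Delta'(\omega)}{\sin\tau\omega},\qquad U^2=\frac{\Delta'(\omega)^2}{1-\Delta(\omega)^2}.
\end{equation}
The last expression is a rational function of $\omega$ which vanishes at infinity, and its poles are real and nonzero. Thus $|d\omega/d\tau|\leq C|\omega|$ where $\omega$ is large, and no root escapes to infinity at finite $\tau$. No root reaches zero, since $\omega^{-2}F$ equals $\frac12(\tau^2-\tau_*^2)\neq0$ there. Hence each $\omega_k$ continues along the whole ray.

In a small fixed disc around a pole of $U^2$ we have $|\im\tau\omega|\geq C^{-1}|\tau|$ for large $\tau$ on the ray. There $\cos\tau\omega$ is large while $\Delta$ is bounded, so the disc contains no root. Therefore $U=O(1)$ as $\tau\to\infty$, and (\ref{ode}) gives
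\[ \frac{d}{d\tau}\log(\tau\omega_k)=O(\tau^{-2}). \]
So $\tau\omega_k$ has a finite limit $x_k\neq0$. Then $\omega_k\to0$, and $\cos\tau\omega_k=\cos\theta(\omega_k)$ gives $x_k\in2\pi\mathbb{Z}$ and (\ref{branch}).

The small solution of (\ref{branch}) is unique and is odd in $x_k$. Equality of two pairs would thus give $\omega_k\equiv\pm\omega_j$, which is false at $\tau_*$.
\end{proof}

\begin{proof}[Proof of proposition \ref{P:nondeg}]
It suffices to work with large $\tau$ on the ray.

\emph{Linear independence.} Lagrange's inversion formula applied to (\ref{branch}) gives
\[ \omega_k=\frac{x_k}\tau+\sum_{j\geq1}\frac{\varsigma_k^j}{j!\,\tau^j}\,(\theta^j)^{(j-1)}\Big(\frac{x_k}\tau\Big). \]
Each function $(\theta^j)^{(j-1)}$ is odd. So the coefficient of $\tau^{-d}$ is $\varsigma_k^{d-1}\Pi_d(x_k)$, where $\Pi_d$ is an odd polynomial independent of $k$. The leading terms of $\Pi_{2j+2}$ and $\Pi_{2j+3}$ are the terms of degree $2j+1$ in $\theta$ and $\theta\theta'$ respectively. They are nonzero by lemma \ref{L:theta}. A relation $\sum a_k\omega_k\equiv0$ therefore implies, by induction on $j\geq0$,
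\[ \sum_ka_k\varsigma_kx_k^{2j+1}=0,\qquad\sum_ka_kx_k^{2j+1}=0 . \]
The second sum thus vanishes separately over the indices with $\varsigma_k=1$ and over those with $\varsigma_k=-1$. In each group the $x_k^2$ are distinct and nonzero, so all $a_k$ vanish by Vandermonde's theorem.

\emph{The determinant.} Near $\tau_*$ the only real poles of $G$ are $\pm\omega_1,\dots,\pm\omega_l$. By linear independence, $\omega_k\pm\omega_j$ is not identically a pole. So $W$ is meromorphic in a neighbourhood of the closed ray. By (\ref{local}), (\ref{branch}) and the $2\pi$-periodicity of $\mathcal G$ in $\xi$,
\[ P_k=c_k\big(v_0v_0^T+O(\tau^{-1})\big),\qquad c_k=\frac{\omega_k}{2(1-\varsigma_k\tau/\theta'(\omega_k))}\neq0 . \]
By (\ref{G0}), $G(0)=O(1)$. For the other values of $G$ in (\ref{W}), put $y=\omega_k$ and $y'=\pm\omega_j$, excluding the case $j=k$, $y'=-\omega_k$. Then
\[ G(y+y')=\mathcal G(y+y',\xi),\qquad\xi=\varsigma_k\theta(y)+\varsigma_j\theta(y'). \]
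If $\varsigma_j=-\varsigma_k$, then $\Omega(\xi)^2=(y-y')^2+O(\tau^{-4})$. The denominator in (\ref{local}) is $4yy'+O(\tau^{-4})$, and so $G(y+y')=O(1)$.

If $\varsigma_j=\varsigma_k$, then $y+y'$ is of exact order $\tau^{-1}$ by lemma \ref{L:ray}, and
\[ \Omega(\xi)^2=(y+y')^2\big(1-3byy'+O(\tau^{-4})\big),\qquad G(y+y')=\frac{v_0v_0^T}{3byy'}+O(\tau). \]
The corresponding trace in (\ref{W}) is $c_kc_j\big(q^2/(3byy')+O(\tau)\big)$. For $j\neq k$ both signs of $y'$ occur, and the leading terms cancel. For $j=k$ only $y'=y$ occurs. Altogether,
\[ \frac{W_{kj}}{c_kc_j\tau^2}=\frac{2q^2}{3bx_k^2}\,\delta_{kj}+O(\tau^{-1}). \]
Since $q\neq0$, the matrix $W$ is invertible for large $\tau$.
\end{proof}

We return to real $\tau$. A nonzero meromorphic function has finite order at $\tau_*$, and $\tau_*-\tau$ is of order $\eps^2$. So for \emph{all} small $\eps>0$,
\begin{equation}\label{poly}
\|W^{-1}\|\leq\eps^{-C},\qquad\Big|\sum a_k\omega_k\Big|\geq\eps^{C}\quad\mbox{for }a_k\in\mathbb{Z},\ 0<\sum|a_k|\leq14 .
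\end{equation}

\section{Quasi-periodic wave trains}\label{S:trains}

Since $p$ may be large, we can afford to lose any fixed power of $\eps$. The exponents $C$ in this section do not depend on $p$, which is chosen last. We construct the center manifold directly as a set of trajectories, as in \cite{FS}.

\begin{lemma}\label{L:cm}
On a ball $|w|<\eps^C$ in $\comp^l$ there are maps $\Psi(w)=w+O(|w|^2)$ and $\mathsf r(w)=Ew+O(|w|^2)$, and a function $H$, with $C^{2l+20}$ norms at most $\eps^{-C}$ (the remainders here are for fixed $\eps$), such that:
\begin{enumerate}[(i)]
\item If $w(t)$ is an orbit of $H$, with respect to the canonical variables $\arg w_k$ and $I_k=s_k|w_k|^2$, which stays in the ball for all $t$, then $(\mathsf r(w(t)),\Psi(w(t)))$ is a solution.
\item The Taylor polynomial of degree $14$ of $H$ is a polynomial $H_0(I)$, with linear part $\sum\omega_kI_k$.
\end{enumerate}
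\end{lemma}
\begin{proof}
Multiply each $n_j$ by a cut-off function on the scale $\eps^3$, equal to $1$ for $|r_j|\leq\eps^3$. The modified $n$ has Lipschitz constant $O(\eps^3)$, and each of its derivatives is bounded by a power of $\eps^{-1}$. Solutions with $z(0)=u$ are given by
\[ z_k(t)=e^{i\omega_kt}u_k+is_k\int_0^te^{i\omega_k(t-t')}v_k^*n(r(t'))dt',\qquad r=Ez+\Gamma*n(r). \]
We write this as $r=E(e^{i\omega_kt}u_k)_k+\mathcal Tn(r)$. Let $M=2l+30$ and $\eta=\eps/(8M)$. Let $\mathcal Y_j$ be the space of continuous functions with norm $\sup e^{-j\eta|t|}|r(t)|$. For real $j\in[1,M+1]$ the linear operator $\mathcal T$ has norm $O(\eps^{-2})$ on $\mathcal Y_j$. Our equation is thus a contraction, with constant $O(\eps)$, on each of these spaces.

By the theorem on contractions on a scale of Banach spaces \cite{VG}, the fixed point $r(\cdot\,;u)\in\mathcal Y_1$ is a $C^M$ function of $u$ with values in $\mathcal Y_{M+1}$. Its $j$th derivative lies in $\mathcal Y_j$ and solves the formally differentiated equation. That equation expresses $(I-\mathcal TDn(r))D_u^jr$ through derivatives of lower order, so $\|D_u^jr\|_{\mathcal Y_j}\leq\eps^{-C}$ for $j\leq M$ by induction.

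By uniqueness, $r(t+t';u)=r(t;z(t';u))$. Hence $\Phi_t(u)=z(t;u)$ is the flow of
\begin{equation}\label{field}
\dot u_k=i\omega_ku_k+is_kv_k^*n(r(0;u)).
\end{equation}
Apply (\ref{identity}) to this family of solutions. We have $\lambda_t=\Phi_t^*\lambda_0$ and $\p_t\lambda_t=dL$, so the flow preserves $d\lambda_0$. By (\ref{kernel}) and the bounds above, the $C^{M-1}$ norm of $\lambda_0$ on the unit ball is at most $\eps^{-C}$. Since $n$ and $dn$ vanish at $u=0$, the value of $d\lambda_0$ there is $2\sum s_k\,d\re u_k\wedge d\im u_k$. So $d\lambda_0$ is symplectic on a ball of radius $\eps^C$, and (\ref{field}) is Hamiltonian on it.

Moser's proof of the Darboux theorem gives a change of variables, tangent to the identity, which makes $d\lambda_0$ constant. We follow it by the Birkhoff transformations up to order $14$, whose divisors are bounded below in (\ref{poly}). Each of these finitely many maps is the time-one map of a vector field which vanishes to second order at zero and has derivatives bounded by $\eps^{-C}$. On a smaller ball of radius $\eps^C$ the maps and their inverses therefore obey bounds of the same kind. Let $\Psi$ be their composition and put $\mathsf r(w)=r(0;\Psi(w))$. Shrinking the ball once more, we have $|\mathsf r|\leq\eps^3$, so the cut-off has no effect.
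\end{proof}

\begin{lemma}\label{L:twist} $D^2H_0(0)=W$. \end{lemma}
\begin{proof}
Products of vectors in this proof are entrywise, and brackets denote Taylor coefficients in $w,\bar w$. The vector field of $H$ has no quadratic terms. So the part of the solution $(\mathsf r(w(t)),\Psi(w(t)))$ which is quadratic in $w(0)$ is a trigonometric polynomial with frequencies $\pm\omega_k\pm\omega_j$. None of them is a pole of $G$. Comparing quadratic terms in (\ref{res}) and using (\ref{split}), we get
\begin{align*}
[\mathsf r]_{w_kw_j}&=(2-\delta_{kj})\,G(\omega_k+\omega_j)\,\beta v_kv_j,\\
[\mathsf r]_{w_k\bar w_j}&=2\,G(\omega_k-\omega_j)\,\beta v_k\bar v_j .
\end{align*}
Now put $u=\Psi(w)$ in the $k$th equation of (\ref{field}) and compare the coefficients of $w_k|w_j|^2$. The cubic coefficient of $\Psi_k$ cancels, leaving
\[ \p_{I_k}\p_{I_j}H_0(0)=s_js_k\,v_k^*\,[n(\mathsf r)]_{w_k|w_j|^2}. \]
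The coefficient on the right equals
\begin{align*}
&2\beta\big(\bar v_j[\mathsf r]_{w_kw_j}+v_j[\mathsf r]_{w_k\bar w_j}+v_k[\mathsf r]_{w_j\bar w_j}\big)+6\gamma v_kv_j\bar v_j&&\mbox{if }j\neq k,\\
&2\beta\big(\bar v_k[\mathsf r]_{w_k^2}+v_k[\mathsf r]_{w_k\bar w_k}\big)+3\gamma v_k^2\bar v_k&&\mbox{if }j=k.
\end{align*}
This gives (\ref{W}), because $\mathsf p_k=s_kv_k\bar v_k$ and
\[ P_k\circ P_j=s_ks_j(v_kv_j)(v_kv_j)^*,\qquad P_k\circ P_j^T=s_ks_j(v_k\bar v_j)(v_k\bar v_j)^*.\qedhere \]
\end{proof}

We use the following case of the finitely differentiable KAM theorem with parameters. The Diophantine constant is normalised to $1$, and the estimates in \cite{Bo} then depend only on the dimension, the Diophantine exponent and the smoothness.\\

\noindent{\bf KAM Theorem} (Bounemoura \cite[section 2]{Bo}). {\em Let $l\geq2$. For every $\delta_1>0$ there is $\delta_2=\delta_2(l,\delta_1)>0$ with the following property. Let $\varpi_0\in\real^l$ satisfy $|\mathbf k\cdot\varpi_0|\geq|\mathbf k|^{-l}$ for all $\mathbf k\in\mathbb{Z}^l\setminus\{0\}$. Let $P(\ph,J,\varpi)$ have $C^{2l+3}$ norm at most $\delta_2$ on $\tor^l\times\{|J|<1\}\times\{|\varpi-\varpi_0|<2\}$. Then, for some $\varpi$ in this ball, the Hamiltonian $\varpi\cdot J+P(\ph,J,\varpi)$ has an invariant torus. It is the image of an embedding which is $\delta_1$-close in $C^1$ to $\ph\mapsto(\ph,0)$ and maps the lines $\ph+\varpi_0t$ to orbits.}

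\begin{proof}[Proof of theorem \ref{T:trains}]
Put $I=\rho^2y$, with $y$ near $s=(s_1,\dots,s_l)$, and divide $H$ by $\rho^2$. We obtain $H_\rho(y)+P_\rho(\ph,y)$, where $\|P_\rho\|_{C^{2l+3}}\leq\eps^{-C}\rho^{13}$ and
\[ \nabla H_\rho(y)=(\omega_1,\dots,\omega_l)+\rho^2\big(Wy+O(\eps^{-C}\rho^2)\big). \]
The remainder is a polynomial in $y$, and the bound holds for its derivatives too. Take $p$ large. By (\ref{poly}), $\nabla H_\rho$ maps the ball $|y-s|<\rho$ diffeomorphically onto a set containing a ball $\mathcal B$ of radius $\rho^4$. The inverse $Y$ satisfies $|D^jY|\leq\eps^{-C}\rho^{-2j}$ for $1\leq j\leq2l+3$.

The vectors $\nu\in\mathcal B$ with $|\mathbf k\cdot\nu|<\rho^5|\mathbf k|^{-l}$ for some $\mathbf k\neq0$ have measure at most $C\rho^5\rho^{4(l-1)}$. This is a fraction $O(\rho)$ of $\mathcal B$. Choose $\nu$ outside this set and in the concentric ball of half the radius, and let $\varpi_0=\rho^{-5}\nu$. Substitute $y=Y(\rho^5\varpi)+\rho^6J$ and use the time $\rho^5t$. Up to a function of $\varpi$, the Hamiltonian becomes $\varpi\cdot J+P$, where
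\[ P=\rho\int_0^1(1-t')\,D^2H_\rho(Y+t'\rho^6J)[J,J]\,dt'+\rho^{-11}P_\rho(\ph,Y+\rho^6J). \]
Thus $\|P\|_{C^{2l+3}}=O(\rho)$, and the KAM theorem applies, as $l\geq N-1\geq2$. It gives an invariant torus $w(\ph)$ of $H$ with frequency $\nu$, on which $w_k=\rho e^{i\ph_k}+o(\rho)$ in $C^1$. By lemma \ref{L:cm}, $R=\mathsf r\circ w$ and $Z=\Psi\circ w$ form a wave train, and
\begin{equation}\label{train}
\|Z_k-\rho e^{i\ph_k}\|_{C^1}=o(\rho),\qquad\|R-EZ\|_{C^1}=o(\rho),\qquad|\nu_k-\omega_k|\leq\rho .
\end{equation}
This proves the theorem.
\end{proof}

\section{The reduced function}\label{S:reduced}

Let $e^{-a/\eps}\leq\rho\leq\eps^p$, and let $(R,Z)$ be the wave train just constructed. Take the core of proposition \ref{P:core} with $\delta\omega_1^*>a$, so that $\|f^0\|_0+\|h^0\|_0\leq\eps^3\rho$ for small $\eps$. From now on $t$ is real.

Let $\chi(t)=\chi_0(\eps t)$, where $\chi_0$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $\ph\in\tor^l$ and $\vartheta\in\real^l$ put
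\[ R_-(t)=R(\ph+\nu t),\qquad R_+(t)=R(\ph+\vartheta+\nu t),\qquad\tilde R=(1-\chi)R_-+\chi R_+, \]
and define $Z_\pm$ and $\tilde Z$ in the same way. Let $\psi_k(t)=\dot\chi(t)e^{i(\ph_k+\omega_kt)}$ for $1\leq k\leq l$. We look for
\begin{equation}\label{ansatz}
r=r^0+\tilde R+\rho x,\qquad z=z^0+\tilde Z+\rho\zeta,\qquad x,\zeta\in X_0,
\end{equation}
and real numbers $\mu_0,\mu_1,\dots,\mu_l$, such that
\begin{equation}\label{range}
f=\rho\mu_0\psi_0,\qquad h_k=i\rho\mu_k\psi_k,\qquad\int\psi_0\cdot(r-r^0)\,dt=0 .
\end{equation}

\begin{lemma}\label{L:range}
For small $\eps$, equations (\ref{range}) have a solution $(x,\zeta,\vartheta,\mu_0,\mu)$ which is a $C^1$ function of $\ph\in\tor^l$ and satisfies
\[ \|x\|_0+\|\p_\ph x\|_0=O(1),\qquad\|\zeta\|_0+\|\dot\zeta\|_0+|\vartheta|=O(\eps),\qquad\|\p_\ph\zeta\|_0+|\p_\ph\vartheta|=o(1). \]
\end{lemma}
\begin{proof}
We work with $x$ in a fixed large ball of $X_0$ and with $\|\zeta\|_0+|\vartheta|\leq\sqrt\eps$. Define $\mathsf m$ and $\mathsf m_2$ by
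\[ \rho\,\mathsf m=n(r)-n(r^0)-(1-\chi)n(R_-)-\chi n(R_+),\qquad\mathsf m=Dn(r^0)(x+\tilde R/\rho)+\mathsf m_2 . \]
Then $\mathsf m_2$ and its first derivatives in $(x,\vartheta,\ph)$ are $O(\rho)$ in $X_0$. For $|t|\leq1/\eps$ the weight is bounded, and this follows from Taylor's formula. For $|t|\geq1/\eps$ we have $\rho\,\mathsf m_2=\mathcal M(r^0,R_\pm,\rho x)$, where
\[ \mathcal M(u,v,y)=n(u+v+y)-n(u)-n(v)-Dn(u)(v+y). \]
There it follows from $\mathcal M(u,0,0)=0$ and the bounds $\p_v\mathcal M=O(|u||v|+|y|)$, $\p_y\mathcal M=O(|v|+|y|)$.

Next let $\mathsf n=n(R_+)-n(R_-)$ and $\mathsf c=\chi\,(\Gamma*\mathsf n)-\Gamma*(\chi\mathsf n)$. By (\ref{kernel}),
\[ \int|\Gamma(t-t')|\,|\chi(t)-\chi(t')|\,dt'\leq C\eps^{-2}e^{-\eps|t|}. \]
So $\mathsf c$ and its derivatives in $(\vartheta,\ph)$ are $O(\eps^{-2}\rho^2)$ in $X_0$. Finally, write
\[ \rho^{-1}\dot\chi\,(Z_+-Z_-)_k=i\vartheta_k\psi_k+\mathsf e_k . \]
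The term $\mathsf e_k$ vanishes at $\vartheta=0$. By (\ref{train}), its derivatives in $(\vartheta,\ph)$ are $o(\eps)$ in $X_0$.

Since $(R_\pm,Z_\pm)$ are solutions, (\ref{range}) is equivalent to
\begin{gather}
\mathcal L_{r^0}(x,\mu_0)=\Big(E\zeta+\Gamma*\Big(Dn(r^0)\frac{\tilde R}\rho+\mathsf m_2\Big)-\frac{f^0+\mathsf c}\rho,\ -\int\psi_0\cdot\frac{\tilde R}\rho\,dt\Big),\label{eqx}\\
D_k\zeta_k+(s_k\vartheta_k-i\mu_k)\psi_k=y_k:=v_k^*\mathsf m+is_k\mathsf e_k-h_k^0/\rho .\label{eqz}
\end{gather}
The right side of (\ref{eqx}) is $O(1)$ in $C^1$, and its derivative in $x$ is $O(\eps^{-2}\rho)$. By lemma \ref{L:lin} and the contraction principle, (\ref{eqx}) determines $(x,\mu_0)$ as a $C^1$ function of $(\zeta,\vartheta,\ph)$, with $x$ and its derivatives $O(1)$.

Insert this function in $y_k$. As $Dn(r^0)=O(\eps^2)$, we have $\|y_k\|_0=O(\eps^2)$ at $(\zeta,\vartheta)=0$, and all first derivatives of $y_k$ are $o(\eps)$. By lemma \ref{L:osc}, equation (\ref{eqz}) is equivalent to
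\[ s_k\vartheta_k-i\mu_k=e^{-i\ph_k}\hat y_k(\omega_k),\qquad\zeta_k=D_k^{-1}\big(y_k-\hat y_k(\omega_k)\,\dot\chi e^{i\omega_kt}\big). \]
Both right sides are linear in $y_k$, with norm $O(\eps^{-1})$. The imaginary part of the first equation defines $\mu_k$. What remains is a fixed point equation for $(\zeta,\vartheta)$, for a map which is $O(\eps)$ at the origin and whose derivatives in $(\zeta,\vartheta,\ph)$ are $o(1)$. The contraction principle gives the solution and the estimates, with the bound on $\dot\zeta$ coming from (\ref{eqz}).
\end{proof}

\begin{proof}[Proof of theorem \ref{T:main}]
The pairs (\ref{ansatz}) given by lemma \ref{L:range} form a family of forced homoclinics as in proposition \ref{P:balance}(ii). Let $\mathfrak g$ be the function provided there. We verify (\ref{plan}).

Uniformly on $\real$ we have $r-r^*=O(\eps^3)$ and $\dot z=O(\eps^4+\rho)=O(\eps^4)$. The functions $\psi_0,\dots,\psi_l$ have $L^1$ norms $O(1)$. Proposition \ref{P:balance}(i) and (\ref{pair}) therefore give
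\[ |\mu_0|\leq C\eps^{-1}|\mu| . \]
Next, $\p_{\ph_j}n=Dn(r)\p_{\ph_j}r=O(\eps^2\rho)$. On the support of $\dot\chi$, lemma \ref{L:range} and (\ref{train}) give
\[ \p_{\ph_j}z_k=i\rho\,\delta_{jk}\,e^{i(\ph_k+\omega_kt)}+o(\rho). \]
Substituting (\ref{range}) in the formula for $d\mathfrak g$ and using $\int\dot\chi\,dt=1$, we find
\[ \p_{\ph_j}\mathfrak g=\rho^2\big(2\mu_j+o(1)|\mu|+O(\eps^2)|\mu_0|\big)=2\rho^2\big(\mu_j+o(1)|\mu|\big). \]
At a critical point we thus have $\mu=0$ and $\mu_0=0$. Then $(r,z)$ is a bounded solution, so $r$ is a travelling wave. The estimate in (i) follows from (\ref{ansatz}), with $\ph_-=\ph$ and $\ph_+=\ph+\vartheta(\ph)$.

For (ii), suppose that the waves $r$, $r'$ of two critical points $\ph$, $\ph'$ satisfy $r'(t)=r(t+t_0)$. Both are uniformly within $O(\eps^3)$ of $r^*$, so $\eps t_0=o(1)$. By (\ref{range}), the function $t_1\mapsto\int\psi_0(t)\cdot r(t+t_1)dt$ takes the same value at $0$ and at $t_0$. Between these points its derivative is
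\[ -\int\dot\psi_0(t)\cdot r(t+t_1)\,dt=\eps^3\Big(|v_0|^2\int\sigma'^2dT+o(1)\Big)>0 . \]
Hence $t_0=0$. Letting $t\to-\infty$ and using the density of the linear flow, we get $R(\ph+\cdot)=R(\ph'+\cdot)$. The Fourier coefficient of $e^{i\ph_k}$ in $R$ is $\rho(v_k+o(1))\neq0$, so $\ph=\ph'$. Finally, by the Lusternik-Schnirelmann theorem, a $C^1$ function on $\tor^l$ has at least $l+1$ critical points.
\end{proof}

\section{Lattices with simple resonances}\label{S:generic}

\begin{proof}[Proof of theorem \ref{T:generic}]
At a multiple zero $\omega>0$ of $F(\cdot,\tau_*)$ we have $\Delta(\omega)=\cos\tau_*\omega$ and $\Delta'(\omega)=-\tau_*\sin\tau_*\omega$. Therefore
\[ \Delta'(\omega)^2+\tau_*^2\big(\Delta(\omega)^2-1\big)=0, \]
which is a polynomial equation of degree $4N$. If all $m_j$ and $\kappa_j$ are algebraic, then so are $\tau_*$ and $\omega$. So is $\cos\tau_*\omega=\Delta(\omega)$, and hence $e^{i\tau_*\omega}$. This contradicts the Hermite-Lindemann theorem, by which the exponential of a nonzero algebraic number is transcendental.

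The function $\omega^{-4}F(\omega,\tau_*)$ is analytic in $(\omega,m,\kappa)$. It does not vanish at $\omega=0$, by lemma \ref{L:theta}, and its real zeros are bounded locally uniformly in $(m,\kappa)$. The exceptional set is thus the image of a real analytic set under a proper projection, so it is closed and subanalytic. It contains no rational point, so its interior is empty. A subanalytic set with empty interior is a countable union of submanifolds of positive codimension \cite{BM}, and therefore has measure zero.
\end{proof}

\end{document}
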